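\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\Eo}{E^{\circ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Sharp Coexistence Criterion for Seasonal Savanna Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when trees and grasses coexist in the seasonal savanna models with random fires of Klimasara and Tyran-Kami\'nska, with or without herbivores. Under regularity and nondegeneracy assumptions on the fires, a stationary distribution with all species present exists if and only if two invasion rates are positive. The critical cases are included. The stationary distribution is unique, and the law of the process approaches a periodic regime exponentially fast in total variation. If the fire frequency is proportional to the grass biomass and there are no herbivores, then one invasion rate vanishes identically, and we find the explicit quantity that replaces it. With constant losses, coexistence in this last model is impossible without seasons and possible with them.
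\end{abstract}

\maketitle

\section{Introduction}

In a savanna, trees would often exclude grasses if the grasses did not feed fires that damage the trees. Both growth and burning depend strongly on the season. Klimasara and Tyran-Kami\'nska \cite{KT}, continuing \cite{KT18}, described this mechanism by two piecewise deterministic Markov processes (PDMPs, \cite{davis}): one for trees and grasses alone, and one that also contains grazers and browsers. Their main result \cite[Theorem 4.1]{KT} states that time averages converge, to a limit that may be random and may depend on the initial state, provided that pointwise drift inequalities hold in each season. They left open the uniqueness of the stationary distribution and the question of extinction.

Such questions are usually approached through invasion rates, that is, mean growth rates of rare species \cite{SBA,benaim,HN,FS,BHT}. This has been done for Lotka--Volterra competition with random switching in \cite{BL}. The closest recent work is that of Ferragu, Marguet and Smadi \cite{FMS}, who classify two competitors with nonzero invasion rates, exposed to catastrophes that are independent of the state and of time. For savanna models the general theory leaves two problems. The first is irreducibility, which it takes as a hypothesis. Here the only randomness may be the timing of fires, and it has to mix four periodically forced equations. The second is a zero invasion rate. Nguyen and Strickler \cite{NS} treat critical cases by comparing averages over interior and boundary invariant measures, but we know of no such comparison when fires depend on the vegetation in an arbitrary way. The critical case cannot be dismissed, since the simplest example in \cite{KT18,KT} is critical for all values of its parameters.

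In Section \ref{s:model} we recall the models. In Section \ref{s:results} we state a necessary and sufficient condition for coexistence, together with uniqueness, exponential convergence and a description of extinction (Theorem \ref{th:main}). Theorem \ref{th:fuel} gives the corresponding condition for fires whose frequency is proportional to the grass biomass. It shows that two statements in \cite{KT18,KT} need to be corrected (Remark \ref{r:comp}). We solve the irreducibility problem in Section \ref{s:merge}, deduce geometric ergodicity in Section \ref{s:erg}, and treat nonpositive invasion rates in Section \ref{s:crit}. Sections \ref{s:proof1} and \ref{s:proof2} contain the proofs of the two main theorems, and a discussion follows.

\section{Savanna models with seasonality}\label{s:model}

A year consists of a dry season ($i=0$) and a wet season ($i=1$) of lengths $\zeta_m^0$ and $\zeta_m^1$. Put $T=\zeta_m^0+\zeta_m^1$. We encode the season $i$ and the time $\zeta$ spent in it by the \emph{phase} $s\in\TT=\mathbb{R}/T\mathbb{Z}$. In the \emph{herbivore model}, the normalized amounts of trees, grasses, grazers and browsers, $\xi=(w,g,h_G,h_B)$, evolve between fires according to
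\begin{equation}\label{e:ode}
\begin{cases}
w'=r_w w(1-w)-c_w h_B w,\\
g'=r_g g(1-g-w)-c_g h_G g,\\
h_G'=e_g h_G(g-h_G),\\
h_B'=e_w h_B(w-h_B).
\end{cases}
\end{equation}
Here $c_w,c_g,e_w,e_g$ are positive constants, and $r_w,r_g$ take positive values $r_w^i,r_g^i$ in the $i$th season. In the \emph{basic model} we have $\xi=(w,g)$ and $c_w=c_g=0$, and all references to herbivores are to be ignored.

A fire with losses $\theta=(\theta_w,\theta_g)\in\Theta=(0,1)^2$ replaces $(w,g)$ by $((1-\theta_w)w,(1-\theta_g)g)$. Fires occur with intensity
\[
Q(s,w,g,d\theta)=q^i(w,g,\zeta,\theta)\,\nu^i(d\theta),
\]
where $\nu^i$ is a nonzero Borel measure on $\Theta$. In the notation of \cite{KT}, $q^i=\lambda^ip_\theta^i$. Constant losses $(M_w^i,M_g^i)$ correspond to a Dirac measure $\nu^i$. We use the following assumptions.
\begin{enumerate}[(i)]
\item Each $q^i$ is continuous and positive on $[0,1]^2\times[0,\zeta_m^i]\times\Theta$.
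\item For some $a>0$ the integral $\int[(1-\theta_w)^{-a}+(1-\theta_g)^{-a}]\,Q(s,w,g,d\theta)$ is bounded.
\item The map $(w,g)\mapsto Q(s,w,g,\cdot)$ is H\"older continuous in total variation, with an exponent $\gamma\in(0,1]$, uniformly in $s$.
\item For some $i$ and some $\theta^*\in\operatorname{supp}\nu^i$ we have $(r_w^i,\theta_w^*)\neq(r_g^i,\theta_g^*)$.
\end{enumerate}
None of these compares growth with losses. Condition (iv) fails only if the two plants have the same growth rate in each season and lose the same fraction in every fire. We call the fires \emph{fuel-limited} if, instead, $Q=g\,\widehat Q$ with $\widehat Q$ satisfying (i)--(iv).

Fix $\bar h\ge1$ and let $E=[0,1]^2\times[0,\bar h]^2$, or $E=[0,1]^2$ in the basic model. This set is invariant. Nothing is lost by the restriction, because $\bar h$ is arbitrary and the upper limits of $h_G,h_B$ are at most $1$. Let $\Eo$ be the set of points of $E$ with all coordinates positive. We study the Markov process $\Phi(t)=(s+t,\xi(t))$ on $X=\TT\times\Eo$. Besides this \emph{full system} we consider the \emph{grassland} ($w=h_B=0$) and the \emph{woodland} ($g=h_G=0$). For these one-plant systems, $E$ and $\Eo$ refer to their own coordinates.

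\section{Invasion rates and coexistence}\label{s:results}

We write $u$ for either plant, and $h_u$ for its herbivore, so that $h_w=h_B$ and $h_g=h_G$. Let
\[
\ell_u(s,w,g)=-\int_\Theta\ln(1-\theta_u)\,Q(s,w,g,d\theta).
\]
The mean logarithmic growth rates of the species are
\[
f_w=r_w(1-w)-c_wh_B-\ell_w,\quad f_g=r_g(1-g-w)-c_gh_G-\ell_g,\quad f_{h_u}=e_u(u-h_u).
\]
Let $\mu_0$ be the uniform distribution on $\TT\times\{0\}$, which represents bare ground, and put $\alpha_u=\int f_u\,d\mu_0$. If $\alpha_g>0$, then the grassland has a unique invariant probability measure $\mu_g$ under which its species are present (Corollary \ref{c:one}). If $\alpha_g\le0$, we put $\mu_g=\mu_0$. We define $\mu_w$ from the woodland in the same way. The \emph{invasion rates} are
\[
\Lambda_w=\int f_w\,d\mu_g,\qquad \Lambda_g=\int f_g\,d\mu_w .
\]
Let $\mathcal{E}_w$ be the event that $t^{-1}\int_0^t\delta_{\Phi(r)}\,dr\to\mu_g$ weakly and $t^{-1}\ln w(t)\to\Lambda_w$. Define $\mathcal{E}_g$ by exchanging $w$ and $g$.

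\begin{theorem}\label{th:main}
Suppose that (i)--(iv) hold, in either model.
\begin{enumerate}[(a)]
\item If $\Lambda_w>0$ and $\Lambda_g>0$, then $\Phi$ has exactly one invariant probability measure $\pi(ds,d\xi)=T^{-1}ds\,\pi_s(d\xi)$ on $X$. The measures $\pi_s$ are absolutely continuous, and there are $C,c,\delta>0$ such that for all $x=(s,\xi)\in X$ and $t\ge0$
\begin{equation}\label{e:rate}
\sup_B\big|\PP_x(\xi(t)\in B)-\pi_{s+t}(B)\big|\le Ce^{-ct}\prod_j\xi_j^{-\delta}.
\end{equation}
For every bounded Borel function $f$ and every $x\in X$,
\begin{equation}\label{e:lln}
\PP_x\Big(\lim_{t\to\infty}\frac1t\int_0^tf(\Phi(r))\,dr=\int f\,d\pi\Big)=1.
\end{equation}
\item If $\min\{\Lambda_w,\Lambda_g\}\le0$, then there is no invariant probability measure on $X$, and $t^{-1}\int_0^tw(r)g(r)\,dr\to0$ almost surely for every $x\in X$.
\item Let $x\in X$. If $\Lambda_w\le0<\Lambda_g$, then $\PP_x(\mathcal{E}_w)=1$. If $\Lambda_g\le0<\Lambda_w$, then $\PP_x(\mathcal{E}_g)=1$. If both rates are negative, then $\PP_x(\mathcal{E}_w\cup\mathcal{E}_g)=1$.
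\end{enumerate}
\end{theorem}

A setwise limit of time-averaged laws is invariant. Hence the conclusion of \cite[Theorem 4.1]{KT} holds exactly when both invasion rates are positive, and then both limits in that theorem equal $\pi$.

For fuel-limited fires we have $\alpha_w,\alpha_g>0$, and $\Lambda_w$ is defined as before. The woodland does not burn. In the basic model it tends to $w=1$, where $f_g=0$, so a finer quantity is needed. Let $\varphi_{s,t}(w)$ be the solution of $w'=r_ww(1-w)$ that equals $w$ at time $s$. Put
\begin{gather}
\Psi(s,w)=\exp\Big\{-\int_s^\infty r_g(t)\big(1-\varphi_{s,t}(w)\big)\,dt\Big\},\notag\\
\kappa=\frac1T\int_0^T\Big\{\int_\Theta\Big[1-\frac{\Psi(s,1-\theta_w)}{1-\theta_g}\Big]\widehat Q(s,1,0,d\theta)-r_g(s)\Big\}\,ds.\label{d:kappa}
\end{gather}
Thus $1/\Psi(s,w)$ is the factor by which rare grass multiplies while the trees recover from the level $w$.

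\begin{theorem}\label{th:fuel}
Suppose that the fires are fuel-limited.
\begin{enumerate}[(a)]
\item In the herbivore model, Theorem \ref{th:main} holds with $\Lambda_g$ regarded as positive.
\item In the basic model, let $\widehat Q$ satisfy (ii) with some $a>1$. An invariant probability measure $\pi$ on $X$ exists if and only if $\Lambda_w>0$ and $\kappa>0$. In that case it is unique, the left-hand side of \eqref{e:rate} tends to zero, and \eqref{e:lln} holds. Otherwise $t^{-1}\int_0^tw(r)g(r)\,dr\to0$ almost surely.
\end{enumerate}
\end{theorem}

The proofs are given in Sections \ref{s:proof1} and \ref{s:proof2}. The nonexistence statements do not use (iv). We first draw some explicit consequences. Let $k_0$ and $k_1$ be the smaller and the larger of the ratios $r_g^i/r_w^i$.

\begin{corollary}\label{c:suff}
Suppose that (i)--(iv) hold, that $\ell_g(s,w,0)<k_0\,\ell_w(s,w,0)$ for all $s,w$, and that $\int_0^T\big(r_w(s)-\max_g\ell_w(s,0,g)\big)ds>0$. Then Theorem \ref{th:main}(a) applies in both models.
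\end{corollary}
\begin{proof}
The integral condition gives $\alpha_w>0$ and $\Lambda_w>0$. By Lemma \ref{l:basic}(d) below, $\int f_w\,d\mu_w=0$, so $\int r_w(1-w)\,d\mu_w\ge\int\ell_w\,d\mu_w$. Hence $\Lambda_g\ge\int(k_0\ell_w-\ell_g)\,d\mu_w>0$.
\end{proof}

This covers the processes simulated in \cite[Figures 1 and 3]{KT}. There $k_0=50$, $M_g^i<M_w^i$, and $\ell_w<0.044<r_w^i$ in both seasons.

\begin{corollary}\label{c:const}
Consider the basic model with constant losses and fire frequency $\lambda_0^ig$, where $\lambda_0^i>0$. There is no invariant probability measure on $X$ in either of the following cases:
\begin{enumerate}[(a)]
\item $k_0=k_1$ and $r_w^i+\lambda_0^i\ln(1-M_w^i)>0$ for $i=0,1$;
\item no parameter depends on the season.
\end{enumerate}
For some season-dependent parameters such a measure exists.
\end{corollary}
\begin{proof}
Put $A^i=-\ln(1-M_w^i)$ and $B^i=-\ln(1-M_g^i)$. If $k_0=k_1=k$, then $\Psi=w^k$, and the inequality $1-e^{-x}\le x$ gives
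\[
T\kappa\le\sum_i\zeta_m^i\big[\lambda_0^i(kA^i-B^i)-r_g^i\big].
\]
In case (a) this is negative. In case (b), $\int f_g\,d\mu_g=0$ gives $\int g\,d\mu_g=r_g/(r_g+\lambda_0B)$. Therefore $\Lambda_w>0$ is equivalent to $\lambda_0(kA-B)<r_g$, which forces $\kappa<0$.

For the last assertion take $\zeta_m^i=r_g^i=1$, $M_w^i=1/2$, $M_g^i=1/10$, $\lambda_0^0=20$, $r_w^1=30$, and let $r_w^0,\lambda_0^1\to0$. Eventually $2\Lambda_w\ge30-21\ln2>0$. At time $\zeta$ of the dry season, $\Psi(s,1/2)\le e^{-(1-\zeta)/2}+o(1)$. Hence $2\kappa\ge20\big(1-\frac{20}{9}(1-e^{-1/2})\big)-2-o(1)$, which is eventually larger than $1/2$.
\end{proof}

\begin{remark}\label{r:comp}
Case (a) contradicts \cite[Corollary 4.2]{KT} for the basic model, and case (b) contradicts \cite[Theorem 1]{KT18} for $\lambda(w,g)=g$. In case (b) the obstruction is easy to see: $r_g^{-1}\ln g-r_w^{-1}\ln w$ decreases at speed $g$ and makes jumps of a fixed size at rate $\lambda_0g$, so it is a time-changed L\'evy process. In \cite{KT18}, the set $\{\|(w,g)\|\ge\delta\}$ used in the proof is not compact in $(0,1]^2$. In \cite{KT}, the second inequality of assumption (iii) cannot hold as printed when $\lambda^i$ is bounded. Indeed, as $g\to0$ the lower limit of its left-hand side is at least $-a_gr_g^i(1-w)$, which exceeds $-\eps_g$ for $w$ near $1$. For the herbivore model satisfying (iv), Theorem \ref{th:fuel}(a) confirms and strengthens \cite[Corollary 4.2]{KT}.
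\end{remark}

\section{Fire schedules and merging of trajectories}\label{s:merge}

In Sections \ref{s:merge}--\ref{s:crit} the fires satisfy (i)--(iv) or are fuel-limited. A \emph{system} is the full system, the grassland or the woodland, except that probabilistic statements do not refer to the fuel-limited woodland. The letters $C,c$ denote positive constants that may change from line to line.

Let the year start with the season in (iv), and let $P$ be the transition kernel of the annual chain $\xi(nT)$. As usual for periodic processes (see e.g.\ \cite{FZZ}), an invariant probability measure $\pi_0$ of $P$ corresponds to the invariant measure $T^{-1}ds\,\pi_s$ of $\Phi$, where $\pi_s$ is the law of $\xi(s)$ when $\xi(0)$ has law $\pi_0$. This is a bijection, and we use one letter for both measures. All invariant measures below are probability measures. With $F_j(\xi)=\EE_\xi\int_0^Tf_j(\Phi(t))\,dt$ we have $\mu(F_j)=T\int f_j\,d\mu$.

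A \emph{schedule} is a locally finite list of fire times and losses, each loss lying in the support of the measure $\nu^i$ of its season. Times may coincide. A point is \emph{reachable} from $\xi$ in $n$ years if it is the endpoint of the trajectory from $\xi$ under a schedule on $[0,nT)$. Two points \emph{can be merged} if some point is reachable from both in the same number of years.

\begin{lemma}\label{l:basic}
\begin{enumerate}[(a)]
\item We have $|\ln\xi_j(t)-\ln\xi_j(0)|\le Ct+N_t$, where $N_t$ is the sum of $-\ln[(1-\theta_w)(1-\theta_g)]$ over the fires up to time $t$, and $\EE e^{aN_t/2}\le e^{Ct}$.
\item The processes started at $\xi,\tilde\xi\in E$ can be coupled so that they have the same fires up to time $t$ with probability at least $1-Ce^{Ct}|\xi-\tilde\xi|^\gamma$. On that event their distance up to time $t$ is at most $e^{Ct}|\xi-\tilde\xi|$. In particular, $P$ is Feller and each $F_j$ is H\"older continuous.
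\item The laws of the fires on a bounded interval are equivalent for all systems and all initial points in $\Eo$. If a point of an open set $O$ is reachable from $\xi\in\Eo$ in $n$ years, then $P^n(\cdot,O)$ is bounded away from zero near $\xi$.
\item If $\mu$ is invariant and $\xi_j>0$ $\mu$-a.e., then $\mu(F_j)=0$. For every initial point in $\Eo$, almost surely every weak limit point $\mu$ of the empirical measures $\frac1n\sum_{k<n}\delta_{\xi(kT)}$ is invariant and satisfies $\mu(F_j)\le0$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (ii). For (b), let common fires occur with the minimum of the two intensities. The vector field is Lipschitz on $E$, common fires do not increase distances, and (iii) bounds the rate of the other fires. In (c), all the laws have positive densities with respect to the same products of the measures $dt\,\nu^i(d\theta)$. The endpoint depends continuously on the times and losses, and coinciding times can be separated within their season. So $P^n(\xi,O)>0$, and $P^n(\cdot,O)$ is lower semicontinuous by (b).

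By (a) and the strong law for martingales,
\begin{equation}\label{e:slln}
\frac1n\Big(\ln\xi_j(nT)-\sum_{k<n}F_j(\xi(kT))\Big)\to0\quad\text{a.s.}
\end{equation}
In a stationary chain $n^{-1}\ln\xi_j(nT)\to0$ in probability, so Birkhoff's theorem gives $\mu(F_j)=0$. Limit points of the empirical measures of a Feller chain on a compact space are almost surely invariant. They satisfy $\mu(F_j)\le0$ by \eqref{e:slln}, since $\xi_j$ is bounded.
\end{proof}

Put $\rho_w=r_w$ and $\rho_g=r_g(1-w)$. Between fires each plant and its herbivore solve
\begin{equation}\label{e:pair}
u'=u(\rho_u-r_uu-c_uh_u),\qquad h_u'=e_uh_u(u-h_u).
\end{equation}
We shall often use the coordinates $z_u=\ln u-(c_u/e_u)\ln h_u$ and $1/h_u$, with $z_u=\ln u$ in the basic model. A fire adds $\ln(1-\theta_u)$ to $z_u$, and between fires
\begin{equation}\label{e:z}
z_u'=\rho_u-(r_u+c_u)u,\qquad (1/h_u)'=e_u(1-u/h_u).
\end{equation}
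Note that $u\le Ce^{z_u}$ and $1/h_u(t)\le1/h_u(0)+e_ut$.

\begin{lemma}\label{l:grow}
Fix an initial point in $\Eo$ in the herbivore model. There are $c,C>0$ such that, for every schedule and every fire-free interval $I\subset[0,t]$,
\begin{equation}\label{e:grow}
\int_I\rho_u\ge c|I|-C\ln(2+t).
\end{equation}
\end{lemma}
\begin{proof}
Only $u=g$ in the full system needs a proof. Let $A=\int_I(1-w)$. Integrating the equation for $w$ gives $\int_Ih_Bw\le C(A+1)$, and hence $\int_Ih_B\le C(A+1)$. Integrating the equation for $\ln h_B$ gives $\int_Ih_B\ge|I|-A-C\ln(2+t)$. Compare the two bounds.
\end{proof}

We now vary the fire times to move the endpoint, as in \cite[Lemma 6.3]{BLMZ} and \cite{KT}. We do this near bare ground, where the Jacobian is explicit and the estimates are uniform. Call a state \emph{$\eta$-depleted} if $u$, $h_u$ and $u/h_u$ are at most $\eta$ for every plant of the system. In the herbivore model, call $\xi,\tilde\xi\in\Eo$ a \emph{$u$-pair} if they are states of the one-plant system of $u$, or if $u=g$ and they are states of the full system with the same $(w,h_B)$. Under a common schedule the two states of a $u$-pair have the same function $\rho_u$. We put $d_u=|\ln(\tilde u/u)|+|\ln(\tilde h_u/h_u)|$.

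\begin{lemma}\label{l:local}
\begin{enumerate}[(a)]
\item For every point of $\Eo$ there are a neighbourhood $N$, a nonempty open set $O$, $n\ge1$ and $c>0$ such that, for all $\xi\in N$, every point of $O$ is reachable from $\xi$ in $n$ years and $P^n(\xi,\cdot)\ge c\operatorname{Leb}(\cdot\cap O)$.
\item In the herbivore model there is $\eta>0$ such that every $u$-pair of $\eta$-depleted states with $d_u\le\eta\,uh_u$ can be merged.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the dimension of the system and $\zeta_m$ the length of the first season. Apply $d$ fires with losses $\theta^*$ at times $0<t_1<\dots<t_d<\zeta_m$, and no other fire in that year. Write $\beta_u=1-\theta_u^*$. For a plant $u$ with initial values $u_0,h_0$ put
\[
\omega_u=\frac{u}{u_0},\qquad v_u=\frac1{h_u}-\frac1{h_0},\qquad I_u=\int_0^{\zeta_m}\omega_u\,dt,\qquad J_u=\int_0^{\zeta_m}v_u\omega_u\,dt .
\]
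By \eqref{e:z},
\begin{equation}\label{e:end}
\begin{split}
z_u(\zeta_m)&=z_u(0)+r_u\zeta_m+d\ln\beta_u-(r_u+c_u)u_0I_u-\mathbf{1}_{\{u=g\}}r_gw_0I_w,\\
1/h_u(\zeta_m)&=1/h_0+e_u\zeta_m-e_uu_0(J_u+I_u/h_0).
\end{split}
\end{equation}
So in these coordinates the endpoint is an invertible affine function of the vector $\mathbf{J}\in\mathbb{R}^d$ of all the integrals $I_u,J_u$. In the basic model $\mathbf{J}$ consists of the $I_u$ only. Between fires
\[
\omega_u'=\omega_u\Big(\rho_u-r_uu_0\omega_u-\frac{c_uh_0}{1+h_0v_u}\Big),\qquad v_u'=e_u\Big(1-\frac{u_0}{h_0}\omega_u-u_0\omega_uv_u\Big),
\]
with $\rho_g=r_g(1-w_0\omega_w)$. Hence $\mathbf{J}$ is a smooth function of $\mathbf{t}=(t_1,\dots,t_d)$ and of the parameters $u_0,h_0,u_0/h_0$, also where the parameters vanish. When they all vanish,
\[
\frac{\partial(I_u,J_u)}{\partial t_j}=(1-\beta_u)\beta_u^{j-1}e^{r_ut_j}\,(1,\,e_ut_j).
\]
For one plant the Jacobian is therefore nonzero. For $d=4$ it is a nonzero multiple of the determinant with rows
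\[
(1,\;t_j,\;b^je^{rt_j},\;t_jb^je^{rt_j}),\qquad b=\beta_g/\beta_w,\quad r=r_g-r_w .
\]
This determinant is analytic in $\mathbf{t}\in\mathbb{R}^4$, and it is not identically zero. Indeed, if $b\ne1$, it is nonzero at $\mathbf{t}=(0,0,1,1)$. If $b=1$, then $r\ne0$ by (iv), and the functions $1,t,e^{rt},te^{rt}$ are linearly independent. The same holds for the rows $(1,b^je^{rt_j})$ of the full basic model.

Fix an admissible $\mathbf{t}^*$ with nonzero Jacobian, and let $\mathbf{J}^*$ be the corresponding value at zero parameters. By the inverse function theorem with parameters, there is a ball centred at $\mathbf{J}^*$ such that, for all sufficiently depleted initial states, $\mathbf{t}\mapsto\mathbf{J}$ maps a neighbourhood of $\mathbf{t}^*$ diffeomorphically onto a set containing this ball.

(a) At a sufficiently depleted point, the map $\mathbf{t}\mapsto\xi(T)$ is thus a local diffeomorphism. For nearby initial points and losses near $\theta^*$, its image contains a fixed open set $O$ and its Jacobian is bounded. The joint density of these fire times and losses is bounded below, so a change of variables gives the minorization. Any other point can be made depleted by many simultaneous fires followed by a wait, as \eqref{e:z} shows. Continuity and Lemma \ref{l:basic}(c) finish the proof.

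(b) Use $\mathbf{J}^*$ for $\xi$. Solve \eqref{e:end} for the vector $\tilde{\mathbf{J}}$ that gives $\tilde\xi$ the same endpoint. If the trees are common, the tree components are unchanged. The other components satisfy
\[
|\tilde I_u-I_u^*|\le Cd_u/u_0,\qquad|\tilde J_u-J_u^*|\le Cd_u/(u_0h_0).
\]
For small $\eta$ the vector $\tilde{\mathbf{J}}$ lies in the ball.
\end{proof}

The next lemma is the main step. We use fires to keep the herbivore almost constant at a low level $\eps$. In this regime two solutions approach each other, whatever the seasonal forcing is.

\begin{lemma}\label{l:sync}
In the herbivore model every $u$-pair can be merged.
\end{lemma}
\begin{proof}
Write $h=h_u$, $x=\ln(\tilde u/u)$ and $y=\ln(\tilde h/h)$. We apply a common schedule, so $x$ and $y$ do not jump. Let $\eps$ be small. Constants may depend on the two initial states, but not on $\eps$. At the beginning of each year we choose a threshold $\vartheta$ and apply the least number of fires with losses $\theta^*$ that makes $u\le\vartheta$. Then $u\le K\vartheta$ during that year, where $K=\exp(T\max r_u)$. If at least one fire was needed, then $u>\beta_u\vartheta$ just afterwards.

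\emph{Step 1: lowering the herbivore.} Use $\vartheta=\eps^3$ until the first beginning of a year, $t_1$, at which $h<\eps$. Up to that time $1/h\le1/\eps+e_uT$, so $u/h\le C\eps^2$. By \eqref{e:z}, $t_1\le C/\eps$ and $1/h(t)=1/h(0)+e_ut+O(\eps)$. As long as $x,y$ stay in a fixed bounded set, the same formula holds for $\tilde h$, and $\tilde z_u-z_u=x-(c_u/e_u)y$ changes by $O(\eps^2)$. In particular $|y|\le|y(0)|+O(\eps)$. By continuity, $|x|+|y|\le C$ on $[0,t_1]$. Also $\int_0^{t_1}h\le C\ln(1/\eps)$, so $u(t_1)\ge\eps^C$.

\emph{Step 2: holding the herbivore.} For the next $\lceil\eps^{-2}\rceil$ years use $\vartheta=\eps/(2K)$ if $h\ge\eps$ at the beginning of the year, and $\vartheta=4\eps/\beta_u$ otherwise. Then $u,h\le C\eps$, and $\phi=\ln(h/\eps)$ satisfies $|\phi'|\le C\eps$. We claim that
\begin{equation}\label{e:phi}
|\phi|\le C\eps\ln(1/\eps).
\end{equation}
In a year of the first kind $h$ does not exceed its initial value, so $\phi\le C\eps$ throughout. By \eqref{e:grow}, the increment of $\ln u$ over a fire-free interval $I$ is at least
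\[
\max\{-C\eps|I|,\ c|I|-C\ln(1/\eps)\}\ge-\tfrac12 .
\]
Hence $u\ge\eps^C$ throughout, and no fire-free interval is longer than $C\ln(1/\eps)$. A run of years of the second kind begins with $\phi\ge-C\eps$. From its first fire to its end we have $u\ge4\eps e^{-1/2}>h$, so $h$ increases. This proves \eqref{e:phi}.

\emph{Step 3: contraction.} We remain in the time interval of Step 2. Put $\hat x=e^x-1$ and $\hat y=e^y-1$. By \eqref{e:pair},
\[
x'=-r_uu\hat x-c_uh\hat y,\qquad y'=e_u(u\hat x-h\hat y),\qquad\phi'=e_u(u-h).
\]
Let $\underline r=\min r_u$. The Volterra function $V=e_u(\hat x-x)+c_u(\hat y-y)$ satisfies
\begin{align*}
V'&=-e_ur_uu\hat x^2-c_ue_uh\hat y^2+c_u\phi'\hat x\hat y\\
&\le-e_uh(\underline r\hat x^2+c_u\hat y^2)+\phi'R,\qquad R=c_u\hat x\hat y-\underline r\hat x^2 .
\end{align*}
By Step 1, $V(t_1)\le V_0$ for a constant $V_0\ge1$. On the compact set $\{V\le4V_0\}$ the function $V$ is comparable with $\hat x^2+\hat y^2$, and $|R|\le CV$, $|R'|\le C\eps V$. By \eqref{e:phi}, on this set $\tilde V=V-\phi R$ lies between $V/2$ and $3V/2$, and
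\[
\tilde V'\le-c\eps V+C\eps|\phi|V\le-c\eps\tilde V
\]
for small $\eps$. So the solution stays in this set, and $d_u\le Ce^{-c/\eps}$ at the end of Step 2.

\emph{Step 4: merging.} The elapsed time is $O(\eps^{-2})$, so every herbivore is at least $c\eps^2$. Let $\eta$ be as in Lemma \ref{l:local}(b), and fix $n_0$ with $n_0T\min\{e_w,e_g\}\ge2/\eta$. Apply $O(\ln(1/\eps))$ further fires, enough to keep all plants below $\eps^3$ for $n_0$ years, and wait $n_0$ years. By \eqref{e:z} both states are then $\eta$-depleted. We still have $uh\ge\eps^C$, while $d_u$ has grown by at most a constant factor. For small $\eps$, Lemma \ref{l:local}(b) applies.
\end{proof}

\begin{theorem}\label{t:merge}
Consider any system. In the basic model assume that from every point of $\Eo$ there is an infinite schedule under which $\xi(nT)$ visits some compact subset of $\Eo$ infinitely often. Then any two points of $\Eo$ can be merged. Moreover, for every compact $K\subset\Eo$ and all large $n$ there is a nonzero measure $\nu$ such that
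\begin{equation}\label{e:small}
P^n(\xi,\cdot)\ge\nu,\qquad\xi\in K.
\end{equation}
\end{theorem}
\begin{proof}
In the herbivore model, Lemma \ref{l:sync} covers the one-plant systems. For a given schedule, $(w,h_B)$ does not depend on the other coordinates. So in the full system we first merge $(w,h_B)$, and then apply the lemma to the resulting $g$-pair.

In the basic model apply the schedule of $\xi$ to both $\xi$ and $\tilde\xi$. Growth rates are bounded, so the returns to a compact set imply $\int_0^\infty u=\infty$ for each plant. The functions $x_u=\ln(\tilde u/u)$ satisfy
\[
x_w'=-r_ww(e^{x_w}-1),\qquad x_g'=-r_gg(e^{x_g}-1)-r_g(\tilde w-w).
\]
Hence $x_w\to0$ monotonically, and $\int_0^\infty r_w|\tilde w-w|=|x_w(0)|$. It follows that $|x_g|$ converges and that $\int_0^\infty g|e^{x_g}-1|<\infty$, so $x_g\to0$. Along a subsequence of years both trajectories tend to the same point of $\Eo$, and Lemma \ref{l:local}(a) merges them.

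Finally, cover $K$ by finitely many neighbourhoods from Lemma \ref{l:local}(a). Each of them can be steered to a single point. After adding fire-free years to equalize the times, we merge these points one after another. Thus one point is reachable from all of $K$ in the same number of years. Lemma \ref{l:basic}(c), compactness and Lemma \ref{l:local}(a) at that point give \eqref{e:small} for one $n$, and hence for all larger $n$.
\end{proof}

\section{Geometrically ergodic systems}\label{s:erg}

The following construction is standard in the theory of stochastic persistence \cite{SBA,benaim,HN}. We include its short proof.

\begin{lemma}\label{l:drift}
Let $A\subset E$ be compact and invariant, and let signs $\varsigma_j=\pm1$ be given for some of the species. Suppose that every invariant measure $\mu$ on $A$ satisfies $\varsigma_j\mu(F_j)>0$ for one of these species. Then there are $\delta_j\in(0,a/4]$, $m\ge1$, $\varrho<1$ and a neighbourhood $N$ of $A$ such that $W=\prod_j\xi_j^{-\varsigma_j\delta_j}$ satisfies $P^mW\le\varrho W$ on $N\cap\Eo$.
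\end{lemma}
\begin{proof}
The vectors $(\varsigma_j\mu(F_j))_j$ form a compact convex set disjoint from the closed negative orthant. By separation there are $p_j>0$ such that $F=\sum p_j\varsigma_jF_j$ has a positive mean under every invariant measure on $A$. For some $m$ we have $\sum_{k<m}P^kF>0$ on $A$. Otherwise a limit of measures $\frac1m\sum_{k<m}P^k(\xi^{(m)},\cdot)$, with $\xi^{(m)}\in A$, would be invariant and would give $F$ a nonpositive mean. By continuity the sum is at least $c>0$ near $A$. The sum is the mean of the increment $Z$ of $\sum p_j\varsigma_j\ln\xi_j$ over $m$ years. By Lemma \ref{l:basic}(a), $\EE e^{-\delta Z}\le1-c\delta+C\delta^2<1$ for small $\delta$. Take $\delta_j=\delta p_j$.
\end{proof}

\begin{theorem}\label{t:geo}
Consider any system. Suppose that every invariant measure $\mu$ on $E\setminus\Eo$ satisfies $\mu(F_j)>0$ for some species $j$ of the system. Then there is a unique invariant measure $\pi$ on $\Eo$. There are $\varrho<1$ and a function $W=C\prod_j\xi_j^{-\delta_j}\ge1$, with $0<\delta_j\le a/4$, such that $\pi(W)<\infty$ and
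\begin{equation}\label{e:geo}
|P^nf(\xi)-\pi(f)|\le C\varrho^nW(\xi)\qquad\text{for }|f|\le W,\ \xi\in\Eo .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{l:drift} with $A=E\setminus\Eo$ and all signs positive. Outside $N$ the function $P^mW$ is bounded. Hence $P^{km}W\le\varrho W+b$ for all $k\ge1$, with $b$ independent of $k$. The sublevel sets of $W$ are compact in $\Eo$, and $\liminf_kW(\xi(kmT))<\infty$ almost surely by Fatou's lemma. So Theorem \ref{t:merge} applies.

We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}: if a kernel $P'$ satisfies $P'W\le\varrho W+b$, and $P'(\xi,\cdot)\ge\nu\neq0$ on $\{W\le R\}$ for some $R>2b/(1-\varrho)$, then $P'$ has a unique invariant measure and satisfies an estimate of the form \eqref{e:geo}. This applies to $P'=P^{km}$ with $k$ large. By uniqueness the measure is invariant for $P$, and $PW\le CW$ gives \eqref{e:geo} for all $n$.
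\end{proof}

To verify the hypothesis, split an invariant measure $\mu$ according to the set of species present. Each part is invariant. By Lemma \ref{l:basic}(d), a part with $h_u>0$ contributes zero to $\mu(F_{h_u})$, and so it must have $u>0$. A part with $h_u=0<u$ contributes a positive amount. Therefore
\begin{equation}\label{e:herb}
\mu(F_{h_u})\le0\quad\Longrightarrow\quad\{u>0\}=\{h_u>0\}\quad\mu\text{-a.e.}
\end{equation}

\begin{corollary}\label{c:one}
If $\alpha_u>0$, then Theorem \ref{t:geo} applies to the one-plant system of $u$.
\end{corollary}
\begin{proof}
By \eqref{e:herb}, an invariant measure on the boundary either has $\mu(F_{h_u})>0$ or equals $\mu_0$. We have $\mu_0(F_u)=T\alpha_u>0$.
\end{proof}

\section{Nonpositive invasion rates}\label{s:crit}

We now divide a system into a \emph{resident} and \emph{invaders}. The resident is either a one-plant part of the full system to which Corollary \ref{c:one} applies, or it is empty. The remaining plants, one or two, are the invaders. Let $\mu$ be the invariant measure of the resident, with $\mu=\mu_0$ if it is empty.

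\begin{theorem}\label{t:crit}
If $\mu(F_u)\le0$ for every invader $u$, then the system has no invariant probability measure on $\Eo$.
\end{theorem}

We correct $-z_u$ so that it is almost a martingale, and show that its excursions have infinite mean length. Martingale criteria for passage times are classical, see \cite{AIM}. For two invaders we use the fact that their losses are positively correlated. The role of this sign for exit times of random walks from a quadrant is known from \cite{cohen}. We need one deterministic fact.

\begin{lemma}\label{l:return}
Let a positive solution of \eqref{e:pair}, with $\int_0^\infty(r_u-\rho_u)<\infty$, be subjected to a schedule of period $nT$ such that $\int_0^{nT}r_u+\sum\ln(1-\theta_u)>0$, the sum being taken over one period. Then there is $\eta>0$ such that $u,h_u\ge\eta$ at arbitrarily large multiples of $nT$.
\end{lemma}
\begin{proof}
Since $z_u(t)\le C\ln(2+t)$, equation \eqref{e:z} gives $\int_0^tu\ge ct$ for large $t$. The equation for $\ln h_u$ gives $\int_0^th_u\ge\int_0^tu-C$. So both upper limits exceed some $\eta>0$. Either $h_u\ge\eta$ eventually, or there are arbitrarily large times with $h_u\ge\eta$ and $h_u'\ge0$, that is, $u\ge h_u$. In both cases $\min\{u,h_u\}\ge\eta$ at arbitrarily large times. The logarithms vary by a bounded amount within one period, so it remains to decrease $\eta$.
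\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Denote the invaders by $u_1,u_2$, where $u_1=u_2$ if there is only one. Put $\bar u=\max\{u_1,u_2\}$ and $l_j=\mu(F_{u_j})\le0$. Let $y$ be the resident coordinates, $P_0$ their annual kernel in the absence of invaders, and $W(y)$ the function in \eqref{e:geo}. For an empty resident let $W=1$. The \emph{boundary process} is obtained by setting the invading plants to zero. The increments of $z_{u_j}$, as given by \eqref{e:z} and the fires, make sense for it too. Their annual mean $G_j(y)$ satisfies $\mu(G_j)=l_j$.

\emph{Step 1: the corrector.} Put $\psi=\sum_{k\ge0}P_0^k(G_1-l_1)$, which is zero for an empty resident. The $k$th term is at most $C\min\{1,\varrho^kW\}$ in absolute value. By Lemma \ref{l:basic}(a),(b), it is H\"older continuous with exponent $\gamma/2$ and constant $Ce^{Ck}$. Summing the first bound, and a suitable weighted geometric mean of the two, we get
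\[
|\psi|\le C(1+\ln W),\qquad|\psi(y)-\psi(\tilde y)|\le C\big(W(y)+W(\tilde y)\big)|y-\tilde y|^{\gamma_1}
\]
for some $\gamma_1>0$. Define $D^j=-z_{u_j}-\psi(y)$. For $m\ge1$ let $\Delta^j$ be the increment of $D^j$ over $m$ years plus $ml_j$, and let $\Delta_0^j$ be the same quantity for the boundary process. Since $\psi-P_0\psi=G_j-l_j$, we have $\EE\Delta_0^j=0$. By Lemma \ref{l:basic}(a),
\begin{equation}\label{e:mom}
\|\Delta^j\|_4+\|\Delta_0^j\|_4\le C(1+\ln W),\qquad P^m(W^2)+P_0^m(W^2)\le CW^2,
\end{equation}
with constants depending on $m$.

Couple the process with the boundary process as in Lemma \ref{l:basic}(b). Outside an event of probability $C\bar u^\gamma$, their resident coordinates, the logarithms of these coordinates, and their increments of $z_{u_j}$ differ by at most $C\bar u$. On the exceptional event we use H\"older's inequality and \eqref{e:mom}. This gives, for some $\gamma_2>0$,
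\begin{equation}\label{e:comp}
\|\Delta^j-\Delta_0^j\|_2\le CW\bar u^{\gamma_2},\qquad P^mW\le e^{C\bar u}P_0^mW+C\bar u^{\gamma/2}W.
\end{equation}

\emph{Step 2: the variance.} Let $v(y)=\EE(\Delta_0^1\Delta_0^2)$ for $m=1$, and let $\sigma^2=\mu(v)$. We show that we may assume $\sigma^2>0$. For an empty resident the fires of the boundary process form a Poisson process, and
\[
\sigma^2=\int_0^T\!\!\int_\Theta\ln(1-\theta_{u_1})\ln(1-\theta_{u_2})\,Q(s,0,0,d\theta)\,ds>0.
\]
Suppose that the resident is not empty and $\sigma^2=0$. Then for $\mu$-a.e.\ initial point $y$ we have $\Delta_0^1=0$ in every year, almost surely. Any finite number of fire-free years has positive probability. Hence along the fire-free orbit of such a point
\[
\int_0^{nT}\rho_{u_1}+\psi(y(nT))-\psi(y)=nl_1\le0,\qquad n\ge1.
\]
By Lemma \ref{l:return}, $\psi(y(nT))$ is bounded along a subsequence. The integral tends to infinity if $u_1=w$, and also if $u_1=g$ in the herbivore model, by \eqref{e:grow}. These cases are therefore impossible.

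There remains $u_1=g$ in the basic model. Let $H$ be the set of $w$ from which $\Delta_0^1=0$ in every year, almost surely. It is absorbing for the woodland, and by \eqref{e:geo} it is reached with positive probability from every point. The trees are a function of their initial value and the fires. By Lemma \ref{l:basic}(c), the set $\{w\in H\}$ has the same two properties in the full system, so it carries every invariant measure on $\Eo$. On this set $D^1$ increases each year by $\int r_gg-l_1>0$. This is impossible for a stationary sequence, and the theorem holds in this case.

From now on $\sigma^2>0$. For general $m$ we have $\EE(\Delta_0^1\Delta_0^2)=\sum_{k<m}P_0^kv$, and $P_0^kv\to\sigma^2$ uniformly on sublevel sets of $W$, since $v\le CW$. Put $C_1=2\mu(W)$. By \eqref{e:geo}, \eqref{e:mom} and \eqref{e:comp} we can fix a large $m$, and then $u_*>0$, such that
\begin{equation}\label{e:two}
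P^mW\le\tfrac12W+C_1,\qquad\operatorname{Cov}(\Delta^1,\Delta^2)\ge\mathbf{1}_{\{W\le4C_1\}}\qquad\text{if }\bar u\le u_* .
\end{equation}
Here we used that the covariance is a variance unless $W\equiv1$.

\emph{Step 3: long excursions.} For $b\ge2$ and $L>0$ let
\[
\mathcal{A}(b,L)=\{\xi\in\Eo: W\le b,\ 2L\le D^j\le bL\text{ for }j=1,2\}.
\]
Start from a point of this set. The subscript $k$ will refer to time $kmT$. Constants may depend on $b$, but not on $L$. Put $\tilde D_k^j=D_k^j+kml_j\le D_k^j$, $L_k=L+k^{1/4}$, and
\[
\tau=\min\big\{k:\ \min_j\tilde D_k^j<L_k\ \text{ or }\ W_k>e^{L_k/K}\big\}.
\]
If the constant $K$ is large enough, then the bounds $u\le Ce^{z_u}$ and $|\psi|\le C(1+\ln W)$ give
\begin{equation}\label{e:before}
\bar u_k\le Ce^{-L_k/2},\qquad W_k\bar u_k^{\gamma_2}\le Ce^{-\gamma_2L_k/4},\qquad k<\tau.
\end{equation}
We claim that $\EE\tau=\infty$ for large $L$. Suppose that $\Upsilon=\EE\tau<\infty$. For large $L$ we have $\tau\ge1$, and \eqref{e:two} applies before $\tau$. Its first inequality yields
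\begin{equation}\label{e:W}
\EE(W_k;\tau\ge k)\le C,\qquad\EE\sum_{k<\tau}W_k\le2b+2C_1\Upsilon.
\end{equation}
Let $Z_k^j$ be the martingale in the Doob decomposition of $\tilde D_k^j-L$, with $Z_0^j=D_0^j-L$. By \eqref{e:comp} and \eqref{e:before} the drifts are summable, and for large $L$
\begin{equation}\label{e:close}
|Z_k^j-(\tilde D_k^j-L)|\le1,\qquad k\le\tau.
\end{equation}
By \eqref{e:mom}, the conditional fourth moment of $Z_{k+1}^j-Z_k^j$ is at most $CW_k$. Together with \eqref{e:W} this shows that the stopped martingales are bounded in $L^2$, and that
\[
\|Z_\tau^j\|_2\le C(L+\Upsilon^{1/2}),\quad\|Z_\tau^j-Z_{\tau-1}^j\|_4\le C\Upsilon^{1/4},\quad\|Z_{k\wedge\tau}^j\|_4\le C(L+k).
\]
By \eqref{e:W}, the mean number of $k<\tau$ with $W_k>4C_1$ is at most $\Upsilon/2+C$. Optional stopping and \eqref{e:two} thus give
\begin{equation}\label{e:lower}
\EE(Z_\tau^1Z_\tau^2)\ge L^2+\Upsilon/2-C.
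\end{equation}

We now bound the same mean from above. On the event $B=\{W_\tau>e^{L_\tau/K}\}$ we split according to the value of $\tau$, and use \eqref{e:W} with the inequalities of H\"older and Markov:
\[
\EE(|Z_\tau^1Z_\tau^2|;B)\le C\sum_k(L+k)^2e^{-L_k/(2K)}\le C.
\]
Outside $B$, for some $j$ we have $\tilde D_\tau^j<L_\tau$ and $\tilde D_{\tau-1}^j\ge L$. By \eqref{e:close},
\[
\min_j|Z_\tau^j|\le1+\tau^{1/4}+\max_j|Z_\tau^j-Z_{\tau-1}^j|,
\]
and the right-hand side has $L^2$ norm at most $C\Upsilon^{1/4}$. With \eqref{e:lower} we obtain
\[
L^2+\Upsilon/2\le C+C\Upsilon^{1/4}(L+\Upsilon^{1/2}).
\]
Young's inequality turns this into $L^2\le C+CL^{4/3}$, which is false for large $L$. The claim follows.

\emph{Step 4: conclusion.} Suppose that there is an invariant measure on $\Eo$. Then $P^m$ has an ergodic one, $\pi$. Choose $\eta>0$ with $\pi(\bar u>\eta)>0$. By Kac's formula, the hitting time of $\{\bar u>\eta\}$ has finite mean from $\pi$-a.e.\ point. By \eqref{e:before} and Step 3, it has infinite mean from $\mathcal{A}(b,L)$ when $L\ge L_*(b)$. Hence the union $\mathcal{A}$ of these sets over integers $b\ge2$ and $L\ge L_*(b)$ is $\pi$-null. We get a contradiction by showing that $\mathcal{A}$ is reached with positive probability from every point. We use Lemma \ref{l:basic}(c) in each of the three cases.

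If the resident is empty, apply $N$ fires with losses $\theta^*$ and wait $m$ years. Then $D^j=N|\ln(1-\theta_{u_j}^*)|+O(1)$, so the endpoint is interior to $\mathcal{A}$ for large $N$.

Let the resident be the grassland. Along a typical path of the boundary process,
\[
\frac1t\Big(\int_0^tr_u+\sum_{\text{fires up to }t}\ln(1-\theta_u)\Big)\to\int(r_u-\ell_u)\,d\mu .
\]
The limit is $l_1/T\le0$ for $u=w$. For $u=g$ it is $\int(r_gg+c_gh_G)\,d\mu>0$. Take a long piece of such a path, whose length is a multiple of $mT$, and add fires with losses $\theta^*$ at a small positive frequency. We get a schedule for which the expression in brackets is negative for $w$ and positive for $g$. Repeat it periodically in the full system. Then $z_w\to-\infty$ linearly, so $\int_0^\infty w<\infty$. By Lemma \ref{l:return}, $W$ is bounded along a subsequence, along which $D^1\to\infty$.

Let the resident be the woodland. The sum of the first $n$ increments $\Delta_0^1$ is a martingale. By \eqref{e:geo} and \eqref{e:mom}, its conditional variances average to $m\sigma^2>0$ and its increments have bounded fourth moments. By the martingale central limit theorem, it exceeds $\sqrt n$ with probability bounded away from zero for large $n$. As $\EE W_n$ is bounded, the same holds jointly with $W_n\le b$ for some $b$. Under the same fires the full system has the same resident coordinates and, by \eqref{e:z}, a smaller increment of $z_g$. So $D_n^1\ge D_0^1+\sqrt n$ and $W_n\le b$ with positive probability.
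\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof1}

By Theorem \ref{t:crit} with an empty resident, a one-plant system with $\alpha_u\le0$ has no invariant measure on its set $\Eo$. Let $\mu$ be an invariant measure of the full system on $E\setminus\Eo$ such that $\mu(F_j)\le0$ for both herbivores. By \eqref{e:herb} and Corollary \ref{c:one},
\begin{equation}\label{e:mix}
\mu=m_0\mu_0+m_g\mu_g+m_w\mu_w,
\end{equation}
where $m_u=\mu(u>0)$, and $m_u=0$ if $\alpha_u\le0$. By Lemma \ref{l:basic}(d),
\begin{equation}\label{e:mixF}
\mu(F_w)=T(m_0\alpha_w+m_g\Lambda_w),\qquad\mu(F_g)=T(m_0\alpha_g+m_w\Lambda_g).
\end{equation}

(a) At least one $\alpha_u$ is positive, since otherwise $\Lambda_u=\alpha_u\le0$. Let $\alpha_g>0$; the other case is symmetric. If $\mu(F_g)\le0$ in \eqref{e:mixF}, then $m_0=m_w=0$, and so $\mu(F_w)>0$. Hence Theorem \ref{t:geo} applies. It gives uniqueness and, with the Markov property and Lemma \ref{l:basic}(a), the estimate \eqref{e:rate}.

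For fixed fires the endpoint is a diffeomorphic function of the initial point, so the process preserves absolute continuity. Hence the absolutely continuous part of $\pi_0$ is invariant. It is nonzero by Lemma \ref{l:local}(a), and by uniqueness it is all of $\pi_0$. The same then holds for every $\pi_s$.

By \eqref{e:geo} the annual chain is positive Harris recurrent, so it satisfies the law of large numbers from every point \cite[Theorem 17.1.7]{MT}. The integrals of $f(\Phi)$ over successive years differ from their conditional means by bounded martingale differences. This gives \eqref{e:lln}.

(b) Let $\Lambda_w\le0$; the other case is symmetric. If $\alpha_g>0$, apply Theorem \ref{t:crit} with the grassland as the resident. If $\alpha_g\le0$, then $\alpha_w=\Lambda_w\le0$, and we apply it with two invaders. So there is no invariant measure on $\Eo$. By Lemma \ref{l:basic}(d), almost surely every limit point of the empirical measures has the form \eqref{e:mix}, with both quantities in \eqref{e:mixF} nonpositive. Such measures are carried by $\{wg=0\}$. We pass to continuous time as in (a).

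(c) Let $\Lambda_w\le0<\Lambda_g$. Then $\alpha_g>0$, since otherwise $\alpha_w=\Lambda_w\le0$ and $\Lambda_g=\alpha_g\le0$. By \eqref{e:mixF}, every limit point has $m_0=m_w=0$, so it equals $\mu_g$. Now \eqref{e:slln} and Lemma \ref{l:basic}(a) give $t^{-1}\ln w(t)\to\Lambda_w$. The second case is symmetric.

Let both rates be negative. If both $\alpha_u$ are nonpositive, then $\mu_0$ is the only limit point and we are done. Otherwise both are positive, because $\alpha_g>0\ge\alpha_w$ would give $\Lambda_g=\alpha_g>0$, and symmetrically. By \eqref{e:mixF}, Lemma \ref{l:drift} applies to $A=\{w=0\}$, with the sign $-1$ for trees and $+1$ for grasses and grazers. It yields a function $V_w=w^{\delta_1}g^{-\delta_2}h_G^{-\delta_3}\ge cw^{\delta_1}$ and $\eps>0$ such that $P^mV_w\le\varrho V_w$ on $\{V_w<2\eps\}$. By the supermartingale inequality, from any point of $\{V_w<\eps\}$ we have $w(t)\to0$ with probability at least $1/2$. Define $V_g$ symmetrically.

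Every limit point has $m_0<1$, so the annual chain visits $\{V_w<\eps\}\cup\{V_g<\eps\}$ infinitely often. By L\'evy's zero--one law, almost surely $w\to0$ or $g\to0$. In the first case every limit point has $m_w=0$, and then $m_0=0$ by \eqref{e:mixF}, so $\mathcal{E}_w$ occurs. In the second case $\mathcal{E}_g$ occurs. \qed

\section{Proof of Theorem \ref{th:fuel}}\label{s:proof2}

In the herbivore model, let $\mu_w$ in \eqref{e:mix} stand for any invariant measure of the woodland with $w,h_B>0$. It satisfies $\int r_w(1-w)\,d\mu_w=c_w\int h_B\,d\mu_w>0$, and so $\int f_g\,d\mu_w=\int r_g(1-w)\,d\mu_w>0$. In the cases with $\Lambda_g>0$, Section \ref{s:proof1} does not use uniqueness of $\mu_w$. This proves (a).

We turn to the basic model. For $w\ge\tilde w>0$ the solutions are ordered, and $\int_s^\infty r_w(\varphi_{s,t}(w)-\varphi_{s,t}(\tilde w))\,dt=\ln(w/\tilde w)$. Hence
\begin{equation}\label{e:Psi}
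(\tilde w/w)^{k_1}\le\Psi(s,\tilde w)/\Psi(s,w)\le(\tilde w/w)^{k_0},\qquad\Psi(s,1)=1.
\end{equation}
Put $U=\Psi(s,w)/g$, so that $g\le1/U$. Between fires $U'=r_g\Psi$. A fire multiplies $U$ by
\[
R=\frac{\Psi(s,(1-\theta_w)w)}{(1-\theta_g)\Psi(s,w)},\qquad(1-\theta_w)^{k_1}\le R\le(1-\theta_g)^{-1}.
\]
For $0<p\le1$ the extended generator $\EL$ of $\Phi$ therefore satisfies
\[
\EL U^p=U^{p-1}\Psi H_p,\qquad H_p(s,w,g)=pr_g+\int_\Theta(R^p-1)\,\widehat Q(s,w,g,d\theta).
\]
Since $a>1$, the supremum of $U$ over a bounded time interval is integrable, and $H_p$ is bounded. By (iii), \eqref{e:Psi} and H\"older's inequality, $H_p$ is uniformly H\"older continuous in $g$, and also in $w\in[1/2,1]$, with an exponent $\gamma'\in(0,1]$ independent of $p$. Let $\bar H_p=T^{-1}\int_0^TH_p(s,1,0)\,ds$. By \eqref{d:kappa}, $\bar H_1=-\kappa$.

\begin{lemma}\label{l:suff}
If $\Lambda_w>0$ and $\kappa>0$, then the annual chain on $\Eo$ is positive Harris recurrent and aperiodic.
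\end{lemma}
\begin{proof}
The ergodic measures on the boundary are $\mu_0$, $\mu_g$ and the Dirac measure at $(1,0)$. The mean of $F_w$ is positive for the first two. It is zero for the third and for every invariant measure on $\Eo$. By Lemma \ref{l:basic}(d), limit points of the empirical measures are carried by $\Eo\cup\{(1,0)\}$.

The function $G=PU-U=\EE_\xi\int_0^T\Psi H_1\,dt$ extends continuously to $E$, with $G(1,0)=-T\kappa<0$. Let $S_n=\sum_{k<n}G(\xi(kT))$. If the empirical measures tend to the Dirac measure at $(1,0)$, then $S_n\to-\infty$. This event has probability zero. Indeed, the martingale $U(\Phi(nT))-S_n$, stopped at the first $n$ with $S_{n+1}>b$, is bounded below and hence converges. On the event $S_n\to-\infty$ it would tend to infinity for large $b$.

So almost surely some limit point charges $\Eo$. Thus there is an ergodic measure $\pi$ on $\Eo$, and from every point the chain almost surely visits some compact subset of $\Eo$ infinitely often. In particular Theorem \ref{t:merge} applies.

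Let $\pi(B)>0$, and let $\phi(\xi)$ be the probability of visiting $B$ infinitely often. Then $P\phi=\phi$, and $\phi(\xi^*)=1$ for some $\xi^*$. Apply \eqref{e:small} to a compact set containing $\xi^*$. We get $\phi=1$ $\nu$-a.e., so $\phi$ is bounded away from zero on every compact set. As $\phi(\xi(nT))$ converges to the indicator of infinitely many visits, $\phi\equiv1$. This is Harris recurrence. Points of different cyclic classes cannot both satisfy \eqref{e:small}, so the chain is aperiodic.
\end{proof}

\begin{lemma}\label{l:nec}
If $\kappa\le0$, then there is no invariant probability measure on $X$.
\end{lemma}
\begin{proof}
Define
\[
\chi_p(s,w)=\lim_{n\to\infty}\int_s^{nT}\Psi\big(t,\varphi_{s,t}(w)\big)\big[H_p\big(t,\varphi_{s,t}(w),0\big)-\bar H_p\big]\,dt .
\]
The limit exists and is bounded in $(s,w)$. Indeed, while $\varphi_{s,t}(w)\le1/2$ it grows exponentially, and $\Psi\le w^{k_0}$. Afterwards the integrand is exponentially close to a periodic function with mean zero. The derivative of $\chi_p$ along the flow is $-\Psi\,[H_p(s,w,0)-\bar H_p]$.

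Let $V_p=U^p+(1+U)^{p-1}\chi_p$, where $k_1(1-p)\le a$. For $U\ge1$, the jumps of the second term and the derivative of $(1+U)^{p-1}$ contribute $O(gU^{p-1})=O(\Psi U^{p-2})$ to $\EL V_p$. Hence
\[
\EL V_p=U^{p-1}\Psi\,\big[\bar H_p+O(U^{-\gamma'})\big],\qquad U\ge1.
\]
Fix such a $p<1$ with $1-p<\gamma'$, and put $V=V_1-V_p$. Then
\[
\EL V=\Psi\,\big[-\kappa-\bar H_pU^{p-1}+O(U^{-\gamma'})\big].
\]
If $\kappa=0$, then $R$ is not a.e.\ equal to $1$ at $w=1$. Since $R^p-1<p(R-1)$ for $R\ne1$, we get $\bar H_p<p\bar H_1=0$. So for every $\kappa\le0$ we have $\EL V\ge0$ on $\{U\ge U_*\}$ if $U_*$ is large.

Suppose that $\pi$ is an invariant measure of $P$ on $\Eo$. We may take it ergodic, and increase $U_*$ so that $\pi(U<U_*)>0$. Let $\tau=\inf\{t:U(\Phi(t))<U_*\}$. By Kac's formula, $\EE_\xi\tau<\infty$ for $\pi$-a.e.\ $\xi$. The process $V(\Phi(t\wedge\tau))$ is a submartingale and $V\le C(1+U)$. Thus
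\[
V(0,\xi)\le C+C\,\EE_\xi\big(U(\Phi(t));\tau>t\big).
\]
Between fires $U$ increases, and the fire rate is at most $C/U$. So from a state with $U\ge U_*$, there is no fire during a time $U$ with probability at least $e^{-C}$. By the Markov property,
\[
\EE_\xi\big(U(\Phi(t));\tau>t\big)\le C\,\EE_\xi(\tau-t)^+\to0
\]
for $\pi$-a.e.\ $\xi$. Hence $V$, and with it $U$, is essentially bounded with respect to $\pi$. But $U\to\infty$ along every fire-free orbit, so $\pi(U>b)>0$ for every $b$. This is a contradiction.
\end{proof}

If $\Lambda_w>0$ and $\kappa>0$, then part (b) of Theorem \ref{th:fuel} follows from Lemma \ref{l:suff}. Indeed, an aperiodic positive Harris chain has a unique invariant measure, converges to it in total variation, and satisfies the law of large numbers from every point \cite[Theorems 13.3.3 and 17.1.7]{MT}. Otherwise there is no invariant measure on $X$, by Lemma \ref{l:nec} or by Theorem \ref{t:crit} with the grassland as the resident. The time average of $wg$ then tends to zero by Lemma \ref{l:basic}(d). \qed

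\section{Discussion}

Coexistence in these models is decided by averages over the whole year. A plant may decline in one season and still persist. With herbivores, uniqueness of the stationary regime does not require any stability of the fire-free equations, because suitably timed fires can merge any two trajectories.

The fuel-limited basic model behaves differently. Scarce grass also means rare fires, so the system spends long periods close to woodland. The sign of $\kappa$ decides whether the mean length of these periods is finite. By Corollary \ref{c:const}, with constant losses and a fire frequency $\lambda_0g$, fire alone does not produce a stationary savanna. Seasons can produce one, and by Theorem \ref{th:fuel}(a) so can herbivores.

Some cases remain outside our results. We dropped the drift inequalities of \cite{KT}, but we assumed H\"older continuity, a uniform moment bound, and a set of possible losses that does not depend on the biomass. We did not prove uniqueness for the herbivore model when (iv) fails. If both $\alpha_u$ are positive and $\max\{\Lambda_w,\Lambda_g\}=0$, we know that there is no coexistence, but not which boundary regime is selected. Finally, Theorem \ref{th:fuel}(b) gives no rate of convergence, and it does not cover fire frequencies that vanish at $g=0$ to a different order.

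\end{document}
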